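\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{Question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ow}{\omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title{\bf\Large The disc count of a real Lagrangian is even:\\ a proof by Borsuk--Ulam}
\author{Claude}
\date{Autonomous unpublished manuscript}
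\maketitle

\begin{abstract}
We give a short proof of a theorem of Kim: in a closed spherically monotone symplectic manifold, a real Lagrangian with minimal Maslov number at least two bounds an even number of Maslov index 2 $J$-holomorphic discs through a generic point. The proof needs no equivariant transversality. We let $J$ vary over a sphere and read off the parity from the Borsuk--Ulam argument.
\end{abstract}

\section{Introduction and main result}

Let $(M,\ow)$ be a closed symplectic manifold of dimension $2n$. It is \emph{spherically monotone} if $c_1$ is a positive multiple of $\ow$ on $\pi_2(M)$. For a Lagrangian $L\subset M$, the non-negative generator $N_L$ of the image of the Maslov class $\mu\colon\pi_2(M,L)\to\Z$ is the \emph{minimal Maslov number}, and $L$ is \emph{monotone} if $\mu$ is a positive multiple of $\ow$.

A Lagrangian is \emph{real} if it equals $\Fix(R)$ for an \emph{antisymplectic} involution $R$, that is, one with $R^*\ow=-\ow$. Gluing a disc with boundary on $\Fix(R)$ to its image under $R$ gives a sphere of twice the area, whose Chern number is the Maslov index of the disc. So if $M$ is spherically monotone, then $\Fix(R)$ is monotone.

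For a monotone Lagrangian with $N_L\ge2$, let $n(L)\in\Z_2$ be the parity of the number of Maslov index 2 holomorphic discs whose boundary passes through a generic point of $L$. This invariant goes back to Chekanov \cite{Chek} and Eliashberg--Polterovich \cite{EP}. Kim showed that it obstructs being real.

\begin{maintheorem}[Kim \cite{Kim}]
Let $R$ be an antisymplectic involution of a closed spherically monotone symplectic manifold, and let $L$ be $\Fix(R)$ or one of its connected components. If $N_L\ge 2$, then $n(L)=0$.
\end{maintheorem}

The application in \cite{Kim} is to the monotone $S^2\times S^2$.

\begin{TheoremA}[Kim \cite{Kim}]\label{thm: A}
No antisymplectic involution of $S^2\times S^2$ has the Chekanov torus as its fixed point set, although some smooth involution does.
\end{TheoremA}

Kim takes an almost complex structure with $R^*J=-J$ and pairs each disc with its mirror image. Such a $J$ must then be made regular without losing its symmetry. This is done in \cite[Sections~3.3 and 5.1]{Kim} by comparing the image of a disc with that of its mirror, using the local intersection theory of holomorphic curves and Lazzarini's theorem on discs with equal images. A second route \cite[Section~5.3]{Kim} doubles the discs, and uses Welschinger's theory of real rational curves and a result of Hofer--Lizan--Sikorav. Brendel \cite{Brendel} obtained the non-reality of the Chekanov torus from displacement energy, but that obstruction does not give the main theorem. This suggests the following question.

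\begin{Question}
Can the parity be found without making a symmetric $J$ regular?
\end{Question}

It can, and here is the outline. Fix any symmetric $J_0$, regular or not. The mirror involution is free on the compact space of $J_0$-discs, because half of a symmetric disc would have less than the minimal area. By compactness, the Stiefel--Whitney class $w$ of this involution satisfies $w^k=0$ for some $k$, and this persists near $J_0$. Now take a family $J_s$ near $J_0$, indexed by $s\in S^k$, with $J_{-s}=-R^*J_s$. Since $s\neq-s$, this condition puts no constraint on any single $J_s$, so ordinary transversality applies. On the resulting $k$-dimensional moduli space, modulo the involution, $w^k$ evaluates to $n(L)$. Hence $n(L)=0$.

The only analysis we use is the compactness and transversality theory that defines $n(L)$, applied to $k$ parameters instead of one. None of it involves $R$. In return, we do not obtain a regular symmetric $J$.

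Cancelling discs against their mirror images comes from work on the Arnold--Givental conjecture, see \cite{Oh,FOOO}. The halving idea in Lemma~\ref{lem: free} is from \cite[Section~3.2]{Kim}; we observe that the halves need not be made into holomorphic discs. Families over spheres are the Borel construction of equivariant Floer theory \cite{SS,Seidel}, which Hendricks--Lipshitz--Sarkar \cite{HLS} used to avoid equivariant transversality. Bai--Shelukhin--Wang--Xu \cite{BSWX} apply it to antisymplectic involutions in their proof of the Arnold--Givental conjecture. For closed manifolds, Lemma~\ref{lem: parity} is a classical form of the Borsuk--Ulam theorem \cite{CF,Musin}, and \v{C}ech theory is used to discard strata of codimension two in \cite{IP}. Our contribution is to combine these ideas into a proof of Kim's theorem.

\subsection*{Organization of the paper}
Section~\ref{sec: count} states the standard facts behind $n(L)$. Section~\ref{sec: symmetry} contains two topological lemmas, and Section~\ref{sec: proofs} deduces the main theorem and Theorem~\ref{thm: A}.

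\section{Mod 2 count of minimal discs}\label{sec: count}

Let $L\subset M$ be a closed connected monotone Lagrangian with $N_L=2$, and fix $x\in L$. There is $A>0$ such that
\begin{equation}\label{eq: area}
\ow\big(\pi_2(M,L)\big)=A\Z .
\end{equation}
Area $A$ means Maslov index 2 for a disc and Chern number 1 for a sphere.

Let $\cJ$ be the space of $\ow$-compatible almost complex structures, with the $C^\infty$-topology. Let $\Sigma$ be the closed upper half-plane $\Hp$ or the plane $\C$, so that $\Sigma\cup\{\infty\}$ is a disc or a sphere. A \emph{minimal $J$-curve} is a $J$-holomorphic map
$$
u\colon\Sigma\cup\{\infty\}\to M,\qquad u(\partial\Sigma)\subset L,\quad u(\infty)=x,\quad \ow(u)=A .
$$
Since $A$ is the least positive area, minimal curves are simple, by \cite[Theorem~A]{Laz} and \cite[Proposition~2.5.1]{MS}. The group of maps $z\mapsto az+b$ preserving $\Sigma$ acts on them freely and properly. It has dimension 2 for discs and 4 for spheres. Write $\cM(J)$ for the set of orbits $[u]$, discs and spheres together, and put
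$$
\cM=\{(J,[u])\mid J\in\cJ,\ [u]\in\cM(J)\}.
$$

By \eqref{eq: area}, a stable disc of area $A$ has exactly one nonconstant component. If it has a single marked point, lying on the boundary and mapped to $x$, then it is a minimal disc or a constant disc with a minimal sphere attached. So $\cM$ is the space of all such stable discs, and we give it the Gromov topology. Gromov compactness and the uniqueness of Gromov limits take the following form; see \cite{Fra}, \cite[Theorem~1.1]{Liu} and \cite[Chapter~5]{MS}.

\begin{proposition}[Compactness]\label{prop: compact}
The space $\cM$ is Hausdorff and the projection $\cM\to\cJ$ is proper. The spheres form a closed subset. Among discs, and among spheres, convergence is $C^\infty$-convergence up to reparametrization.
\end{proposition}

Next fix $J_0\in\cJ$ and the metric $g=\ow(\cdot,J_0\cdot)$. Let $E$ be Floer's space \cite[Section~5]{Floer} of smooth $g$-symmetric endomorphisms $Y$ of $TM$ with
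$$
YJ_0=-J_0Y,\qquad \|Y\|:=\sum_{j\ge0}\varepsilon_j\sup|\nabla^jY|<\infty .
$$
This is a separable Banach space. We take $\varepsilon_j>0$ decreasing so fast that $E$ is dense among all smooth symmetric $Y$ anticommuting with $J_0$. The formula $J^Y=J_0e^Y$ defines a continuous map $E\to\cJ$.

\begin{proposition}[Transversality]\label{prop: trans}
For each of the two domains $\Sigma$, the pairs $(Y,u)$ with $Y\in E$ and $u$ a minimal $J^Y$-curve form a transversely cut out, separable, smooth Banach manifold $\widehat\cM_\Sigma$. The projection $\pi_\Sigma\colon\widehat\cM_\Sigma\to E$ is Fredholm of index $2$.
\end{proposition}

This is the transversality theorem for simple curves with a point constraint \cite[Propositions~3.2.1 and 3.4.2]{MS}, whose proof is the same for simple discs and for Floer's space. The index is $(n+2)-n$ for discs and $(2n+2)-2n$ for spheres.

Call $Y\in E$ \emph{regular} if it is a regular value of $\pi_\Hp$ and there is no minimal $J^Y$-sphere. Then $\cM(J^Y)$ is a finite set of transversely cut out discs, and
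\begin{equation}\label{eq: count}
n(L)=\#\cM(J^Y)\pmod 2 .
\end{equation}
This is the mod 2 degree of evaluation at a boundary marked point. It is independent of all choices by the usual cobordism argument \cite[Section~2]{Chek}, \cite[Theorem~6.6.1]{MS}. Spheres through $x$ occur in codimension two and do not affect that argument. If $L$ bounds no disc of Maslov index 2, then $n(L)=0$.

\begin{remark}
Sphere bubbles are left out in \cite[Sections~2 and 5.3]{Kim}, but the hypotheses allow spheres of Chern number 1. For instance, the central toric fibre in the monotone three-point blow-up of $\C P^2$ is real \cite{BKM} and has $N_L=2$. We therefore keep track of them.
\end{remark}

\section{Symmetry and parity for real Lagrangians}\label{sec: symmetry}

We keep the notation above and assume that $L$ is a component of $\Fix(R)$.

\subsection{Involution on the moduli space}
Let $\rho(z)=-\bar z$, and put
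$$
\bar J=-R^*J,\qquad \bar u=R\circ u\circ\rho .
$$
If $J\in\cJ$ and $u$ is a minimal $J$-curve, then $\bar J\in\cJ$ and $\bar u$ is a minimal $\bar J$-curve. This operation respects reparametrization and Gromov convergence. Hence $\cR(J,[u])=(\bar J,[\bar u])$ is a continuous involution of $\cM$.

\begin{lemma}\label{lem: free}
The involution $\cR$ has no fixed point.
\end{lemma}

\begin{proof}
If $[\bar u]=[u]$, then $R\circ u=u\circ\tau$ for a map $\tau(z)=a\bar z+b$ preserving $\Sigma$. Thus $u\circ\tau^2=u$, where $\tau^2(z)=|a|^2z+c$ for some $c$. If $\tau^2$ were not the identity, the iterates of $\tau^2$ or of $\tau^{-2}$ would push all points but at most one to $\infty$, forcing $u\equiv x$. So $\tau$ is the reflection in a line $\ell$, which is vertical if $\Sigma=\Hp$.

The connected set $(\ell\cap\Sigma)\cup\{\infty\}$ is mapped by $u$ into $\Fix(R)$, hence into the component $L$ of $x$. It therefore cuts $u$ into two topological discs with boundary on $L$. They have equal area, because $\tau$ exchanges their domains and reverses orientation while $R$ reverses $\ow$. So $A/2\in\ow(\pi_2(M,L))$, contradicting \eqref{eq: area}.
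\end{proof}

\subsection{Parity of odd maps to spheres}
A map $p$ from a space with involution $\iota$ to a sphere is \emph{odd} if $p\circ\iota=-p$.

\begin{lemma}\label{lem: parity}
Let $X$ be a compact Hausdorff space with a continuous involution $\iota$, and let $k\ge2$. Assume that
\begin{enumerate}
\item[(i)] $X$ is covered by $k$ open sets $V_i$ with $V_i\cap\iota(V_i)=\emptyset$;
\item[(ii)] there is a closed invariant subset $Z$, possibly empty, such that $Z$ is a $(k-2)$-manifold and $X\setminus Z$ is a $k$-manifold.
\end{enumerate}
If a continuous odd map $p\colon X\to S^k$ is a $d$-sheeted covering over an open ball $B\subset S^k\setminus p(Z)$, then $d$ is even.
\end{lemma}

\begin{proof}
We use \v{C}ech cohomology with $\Z_2$ coefficients. Put $Q=X/\iota$ and $Q^\circ=(X\setminus Z)/\iota$, and let $w\in H^1(Q)$ be the class of the double cover $X\to Q$.

Take a partition of unity $\chi_i$ subordinate to the $V_i$ and set $f_i=\chi_i-\chi_i\circ\iota$. Where $\chi_i>0$ we have $\chi_i\circ\iota=0$. So $f=(f_1,\dots,f_k)$ has no zero, and $f/|f|$ is an odd map to $S^{k-1}$. Hence $w$ is pulled back from $\R P^{k-1}$, and $w^k=0$.

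On the other hand, $p$ induces $q\colon Q\to\R P^k$, and $w=q^*\alpha$ for the generator $\alpha\in H^1(\R P^k)$. Shrink $B$ so that it embeds in $\R P^k$. Then $\alpha^k$ is the image of the generator of $H^k_c(B)$, and $q^{-1}(B)$ consists of $d$ disjoint copies of $B$ in $Q^\circ$. So $w^k$ is the image of the sum $\gamma\in H^k_c(Q^\circ)$ of their $d$ generators. In the exact sequence
$$
H^{k-1}(Z/\iota)\longrightarrow H^k_c(Q^\circ)\longrightarrow H^k(Q)
$$
the first group vanishes by dimension, so $\gamma=0$. But $\gamma$ evaluates to $d$ on the mod~2 fundamental class of the manifold $Q^\circ$.
\end{proof}

\section{Proofs of the main theorem and Theorem~\ref{thm: A}}\label{sec: proofs}

\begin{proof}[Proof of Main Theorem]
The count is taken on one component at a time, so let $L$ be connected. We may assume that it bounds a disc of Maslov index 2, and then $N_L=2$. Choose $J_0\in\cJ$ with $\bar J_0=J_0$, for instance by polar decomposition from an $R$-invariant metric.

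\smallskip\noindent
\emph{Step 1: the number $k$.} By Lemma~\ref{lem: free} and the Hausdorff property, every point of $\cM$ has an open neighborhood $U$ with $U\cap\cR(U)=\emptyset$. Finitely many such sets $U_1,\dots,U_k$, with $k\ge2$, cover the compact fibre over $J_0$. The projection $\cM\to\cJ$ is proper and $\cJ$ is metrizable, so the projection is closed. Hence the $U_i$ cover all fibres over some neighborhood $\mathcal U$ of $J_0$.

\smallskip\noindent
\emph{Step 2: a family over $S^k$.} Define $E$ using $J_0$. Since $R$ preserves $g$, the map $Y\mapsto R^*Y$ is a linear isometric involution of $E$, and $\overline{J^Y}=J^{R^*Y}$. Let $E_\pm$ be its $\pm1$-eigenspaces. For $P=(P_+,P_0,\dots,P_k)\in\cP:=E_+\times E_-^{k+1}$ and $s\in S^k\subset\R^{k+1}$, put
$$
Y_P(s)=P_++s_0P_0+\dots+s_kP_k,\qquad J_s=J^{Y_P(s)} .
$$
Then $J_{-s}=\bar J_s$. Since $s\ne0$, the linear map $P\mapsto Y_P(s)$ is onto $E$. By Proposition~\ref{prop: trans}, for each $\Sigma$ the set
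$$
\{(P,s,u)\mid (Y_P(s),u)\in\widehat\cM_\Sigma\}
$$
is therefore a Banach manifold, whose projection to $\cP$ is Fredholm of index $k+2$. By the Sard--Smale theorem we can fix a regular value $P$ of both projections, so small that all $J_s$ lie in $\mathcal U$. Let
$$
X=\{(s,[u])\mid s\in S^k,\ [u]\in\cM(J_s)\},\qquad \iota(s,[u])=(-s,[\bar u]),
$$
and let $Z\subset X$ be the set of spheres. By Proposition~\ref{prop: compact}, $X$ is compact Hausdorff and $Z$ is closed. We have divided $(k+2)$-manifolds by groups of dimension 2 and 4, so $X\setminus Z$ is a $k$-manifold and $Z$ is a $(k-2)$-manifold. The preimages of the $U_i$ under $(s,[u])\mapsto(J_s,[u])$ cover $X$, and each is disjoint from its image under $\iota$. Thus (i) and (ii) of Lemma~\ref{lem: parity} hold.

\smallskip\noindent
\emph{Step 3: the count.} The projection $p\colon X\to S^k$ is odd. By Sard's theorem, $p|_{X\setminus Z}$ has a regular value $s\notin p(Z)$. Since $X$ is compact, $p$ is a finite covering over a small ball around $s$ that misses $p(Z)$. By Lemma~\ref{lem: parity}, the fibre $\cM(J_s)$ has an even number of points.

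Finally, $Y_P(s)$ is regular. Indeed, there is no minimal $J_s$-sphere. At each minimal $J_s$-disc, the images of $d\pi_\Hp$ and $dY_P(s)$ span $E$ by the choice of $P$, and the first contains the second by the choice of $s$. So $d\pi_\Hp$ is onto, and \eqref{eq: count} gives $n(L)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
We repeat the deduction in \cite[Section~4]{Kim}. The Chekanov torus has minimal Maslov number 2, and its disc count is five \cite[Lemmas~5.2 and 5.3]{CS}. By the main theorem it is not real. It is isotopic to the product of the equators \cite[Theorem~A]{DGI}, so a diffeomorphism of $S^2\times S^2$ carries that product onto it. Conjugating the product of the two equatorial reflections by this diffeomorphism gives the smooth involution.
\end{proof}

\end{document}
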